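\documentclass{elsart}

\usepackage{amsmath,amsfonts,amssymb}

\def\crn{\mathrm{cr}}
\def\nen{\mathrm{ne}}
\def\bl{\mathrm{bl}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Asymptotic enumeration of $k$-noncrossing partitions for all $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-noncrossing partitions of $[n]$, and the bilaterally symmetric
ones among them, have been counted exactly for $k\le3$. We count them
asymptotically for every $k$. Uniformly for $2\le k\le n$, the number of
$k$-noncrossing partitions is
$k^{2n}\exp(-k^{5/2}\Psi(n/k^{7/2})+O(k^2\log n))$, where $\Psi$ is given
explicitly by an elliptic integral. For $k$ of order $\sqrt{n/\log n}$ we
determine the joint lower tail of the crossing and nesting numbers of a
random partition. The enumeration extends to the symmetric and enhanced
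cases. As an application, we show that the typical number of blocks is not
monotone in $k$, and falls to order $n^{5/7}$ when $k$ has order $n^{2/7}$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:in}

A partition $P$ of $[n]=\{1,\dots,n\}$ splits $[n]$ into disjoint nonempty
sets, its \emph{blocks}. We write $\bl(P)$ for their number. An \emph{arc}
of $P$ is a pair $(i,j)$ such that $j$ is the next element after $i$ in some
block. Arcs $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k$ form a
\emph{$k$-crossing} if $i_k<j_1<\dots<j_k$, and a \emph{$k$-nesting} if
$i_k<j_k<\dots<j_1$. The sizes of the largest crossing and the largest
nesting are denoted by $\crn(P)$ and $\nen(P)$. We call $P$
\emph{$k$-noncrossing} if $\crn(P)<k$, and \emph{bilaterally symmetric}, or
\emph{bi-symmetric}, if it is fixed by the reflection $i\mapsto n+1-i$.

A \emph{vacillating tableau} of length $2n$ is a walk of $2n$ steps on Young
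diagrams, from $\emptyset$ to $\emptyset$, in which each odd step is idle or
deletes a square, and each even step is idle or adds a square. We rely on
the following correspondence of Chen, Deng, Du, Stanley and Yan \cite{chen}.
Its last assertion is due to Krattenthaler \cite{Krattenthaler}; see
\cite[Theorem 1]{XZ}.

\begin{thm}\label{t-chen}
There is a bijection from partitions $P$ of $[n]$ to vacillating tableaux of
length $2n$ under which $\crn(P)$ and $\nen(P)$ become the largest number of
rows and the largest number of columns of a diagram in the tableau. Exactly
$\bl(P)$ odd steps and $\bl(P)$ even steps are idle. Reflecting $P$ reverses
the tableau.
\end{thm}

Let $C_k(n)$ count the $k$-noncrossing partitions of $[n]$, and let
$\widetilde C_k(n)$ count the bi-symmetric ones. For matchings the analogous
problem is solved for all $k$ by a determinant \cite{chen}, which leads to
precise results when $k$ grows with $n$ \cite{BR,BJ}. No such determinant is
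known for partitions. The numbers $C_2(n)$ are the Catalan numbers,
Bousquet-M\'elou and Xin \cite{BX} found $C_3(n)$, and Xin and Zhang
\cite{XZ} found $\widetilde C_2(n)$ and $\widetilde C_3(n)$. It was
conjectured in \cite{BX} that $C_k(n)$ is not P-recursive for $k\ge4$.
Functional equations for general $k$ appear in \cite{MY,BEMY}, and
\cite{BEMY} records Burrill's conjecture that $C_k(n)^{1/n}\to k^2$. The
general theory of walks in cones \cite{DW} concerns a fixed dimension, and
it expresses exponents through Dirichlet eigenvalues that are seldom
explicit. We know of no earlier asymptotic formula for $C_k(n)$ that is
uniform in $k$.

Put $c=3\pi/(5\sqrt5)$, and define
\begin{equation}\label{e-Psi}
K(b)=\int_0^\infty\frac{dt}{\sqrt{(1+t^2)(b^2+t^2)}},\qquad
\Psi(\tau)=\min_{b>0}\big(4\tau b^2+2cK(b)\big).
\end{equation}
Thus $\pi/(2K(b))$ is the arithmetic-geometric mean of $1$ and $b$. The main
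result of this paper is a single formula for all $k$.

\begin{prop}\label{p-main}
For all $n\ge k\ge2$ we have, with absolute implied constants,
\begin{align}
\log C_k(n)&=2n\log k-k^{5/2}\,\Psi\big(n/k^{7/2}\big)+O(k^2\log n),
\label{e-main}\\
\log\widetilde C_k(n)&=n\log k-\tfrac12k^{5/2}\,\Psi\big(n/k^{7/2}\big)
+O(k^2\log n).\label{e-mainsym}
\end{align}
Moreover $\Psi(\tau)=c\log\tau+O(1)$ for $\tau\ge1$, and
$\Psi(\tau)\sim\frac35\big(2\pi\log\frac1\tau\big)^{2/3}\tau^{1/3}$ as
$\tau\to0$.
\end{prop}

For fixed $k$ and large $n$ this reads
\begin{equation}\label{e-fixed}
C_k(n)=k^{2n}\,n^{-ck^{5/2}+O(k^2)}.
\end{equation}
So the growth rate is $k^2$, and the exponents $3/2$ and $7$ of the cases
$k=2,3$ continue like $ck^{5/2}$. For matchings the exponent is only
quadratic in $k$.

The $\Psi$-term in \eqref{e-main} dominates the error whenever $k\to\infty$
and $k=o(\sqrt{n/\log n})$. Our second result covers all larger $k$, and it
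allows a bound on nestings as well. For $x,y\in(0,\infty]$ let $\F(x,y)$ be
the set of $f\in L^2[0,\pi]$ with $\int_0^\pi f=0$ and $-x\le f\le y$. Write
\[
r(f)=\frac1\pi\int_0^\pi f(\theta)\cos\theta\,d\theta,\qquad
\sigma(f)=\frac1{2\pi}\int_0^\pi f(\theta)^2\,d\theta,
\]
\[
I(x,y)=\inf\{\sigma(f)-1-2\log r(f):\ f\in\F(x,y),\ r(f)>0\}.
\]

\begin{prop}\label{p-ldp}
Let $P$ be a uniformly random partition of $[n]$, and let $N=n/\log n$. For
all $x,y\in(0,\infty]$,
\[
\lim_{n\to\infty}\frac1n\log
\Pr\big(\crn(P)\le x\sqrt N,\ \nen(P)\le y\sqrt N\big)=-I(x,y).
\]
We have $I(x,y)=0$ if and only if $\min(x,y)\ge2$. For $0<x<2$ the function
$I(x,\infty)$ has the parametrization
\begin{equation}\label{e-param}
x=\frac{2S}{\sqrt{\pi V}},\qquad
I(x,\infty)=\log\frac\pi V-\frac{2S\cos\theta}V-\frac{x^2}2,
\end{equation}
where $S=\sin\theta-\theta\cos\theta$, $V=\theta-\sin\theta\cos\theta$ and
$0<\theta<\pi$. In particular
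$I(x,\infty)\sim\frac4{15\pi}(2-x)^{5/2}$ as $x\uparrow2$.
\end{prop}

This is the counterpart for partitions of the lower tail of the longest
increasing subsequence of a random permutation \cite{LS,DZ}, whose rate
function vanishes to order $3$. Together the two propositions determine
$\log(k^{2n}/C_k(n))$ up to a factor $1+o(1)$ along any sequence with
$k\to\infty$ and $n\ge k$.

Like \cite{BX,XZ} we start from Theorem \ref{t-chen}, but we estimate
operators instead of solving a functional equation. Section \ref{sec:upper}
gives the upper bound in \eqref{e-main}. Section \ref{sec:lower} gives the
lower bound and the application to blocks. Proposition \ref{p-ldp} is proved
in Section \ref{sec:ldp}, and the bi-symmetric and enhanced cases in Section
\ref{sec:sym}. Calculations with $\Psi$ and $I$ are left to the appendices.

\section{Lattice Walk Interpretations and Operator Estimates}
\label{sec:upper}

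For $d,d'\in\{1,2,\dots,\infty\}$, let $Y(d,d')$ be the set of Young
diagrams with at most $d$ rows and at most $d'$ columns. We take it as an
orthonormal basis of a real vector space. The operator $D$ sends a diagram
to the sum of the diagrams obtained by deleting a square. Its adjoint $U$
adds a square in all ways that stay in $Y(d,d')$. Let $\rho(s)$ be the norm
of $U$ on the span of the diagrams of size $s$. A diagram has at most $d$
upper and at most $d$ lower neighbours, so $\rho(s)\le d$.

Fix a weight $a\in[\frac12,2]$. Let $\Gamma$ be the graph on
$Y(d,d')\times\{0,1\}$ in which $(\lambda,1)$ is joined to $(\lambda,0)$ by
an edge of weight $a$, and to $(\mu,0)$ by an edge of weight $1$ whenever
$\mu$ is $\lambda$ plus a square. Let $B$ be its adjacency operator, and put
$o=(\emptyset,0)$. We write $\Gamma_h$ and $B_h$ for the restrictions to
diagrams of size at most $h$.

Except in Lemma \ref{l-profile} and Section \ref{sec:ldp}, we take $d=k-1$
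and $d'=\infty$. Implied constants are absolute in Sections
\ref{sec:upper}, \ref{sec:lower} and \ref{sec:sym}. By Theorem \ref{t-chen},
\[
C_k(n;a):=\sum_{\crn(P)<k}a^{2\bl(P)}=B^{2n}(o,o).
\]
Define
\[
F(u,v)=\inf_{b>0}\big(4ub^2+2cvK(b)\big),
\]
so that $F(u,v)=v\Psi(u/v)$ for $v>0$. We shall prove the following weighted
form of \eqref{e-main}.

\begin{prop}\label{p-weight}
For $n\ge k\ge2$ and $\frac12\le a\le2$,
\[
\log C_k(n;a)=2n\log(d+a)-F\big(an/k,\ k^{5/2}/\sqrt a\big)+O(k^2\log n).
\]
\end{prop}

The first task is to bound $\rho(s)$. These norms also occur in the study of
port-based teleportation \cite{MSSH,CLM}, where $d-\rho(s)$ is known to have
order $d^5/s^2$ for large $s$ \cite{YKS}. We need the sharp constant,
uniformly in $d$ and $s$.

\begin{lem}\label{l-profile}
Let $\iota=0$ if $d'=\infty$, and $\iota=1$ otherwise. For all integers
$s\ge0$ and $m\ge1$ there is an $f\in\F(d,d')$ such that
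\[
\sigma(f)\le s+m,\qquad
r(f)\ge\sqrt{(\rho(s)^2-\iota m)_+}\;\cos\frac\pi{m+2}.
\]
\end{lem}
{\bf Proof.} If $\rho(s)^2\le\iota m$, take $f=0$. Otherwise let $\psi_0$ be
a unit vector supported on size $s$ with $\|U\psi_0\|=\rho(s)$, and put
$t_j=\|U\psi_j\|$ and $\psi_{j+1}=U\psi_j/t_j$. The operator $DU-UD$ is
diagonal. Its entry at $\lambda$ is $1$, reduced by $1$ if $\lambda$ has $d$
rows and by $1$ if it has $d'$ columns. Hence $DU-UD\ge-\iota$, and
\[
t_j^2=\langle\psi_j,D\psi_{j+1}\rangle^2\le\|D\psi_{j+1}\|^2
\le t_{j+1}^2+\iota.
\]
So $t_j^2\ge\rho(s)^2-\iota m>0$ for $j\le m$. Let $\psi$ be the unit vector
proportional to $\sum_{j=0}^m\sin\frac{(j+1)\pi}{m+2}\,\psi_j$. Then
$\langle\psi,D\psi\rangle\ge\sqrt{\rho(s)^2-\iota m}\,\cos\frac\pi{m+2}$.

Now identify each diagram with its Schur function; see
\cite[Chapter 7]{Stanley}. Let $\mathsf p_l^\perp$ be the adjoint of
multiplication by the power sum $\mathsf p_l$, so that
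$\mathsf p_1^\perp=D$. Set
\[
r_l=\langle\psi,\mathsf p_l^\perp\psi\rangle,\qquad
f(\theta)=2\sum_{l\ge1}r_l\cos l\theta.
\]
Then $r(f)=r_1$ is as large as claimed. Since
$\sum_l\mathsf p_l\mathsf p_l^\perp$ multiplies a homogeneous function by
its degree,
\[
\sigma(f)=\sum_lr_l^2\le\sum_l\|\mathsf p_l^\perp\psi\|^2\le s+m.
\]

It remains to show that $-d\le f\le d'$. For finite $d$, identify $\lambda$
with $w_{\lambda_1+d-1}\wedge\dots\wedge w_{\lambda_d}$, where
$w_0,w_1,\dots$ are orthonormal. By the Murnaghan--Nakayama rule,
$\mathsf p_l^\perp$ acts as the derivation induced by $w_i\mapsto w_{i-l}$,
with $w_i=0$ for $i<0$. Thus $d+f(\theta)=\langle\psi,T\psi\rangle$, where
$T$ is the derivation induced by the matrix $(\cos(i-j)\theta)_{i,j\ge0}$.
This matrix is positive semidefinite, so $f\ge-d$. Transposing all diagrams
changes $\mathsf p_l$ to $(-1)^{l-1}\mathsf p_l$, and hence $f(\theta)$ to
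$-f(\pi-\theta)$. This gives $f\le d'$. \qed

From now on let $\gamma=c^2/2=9\pi^2/250$, and put
\[
Q^+=\gamma d^5(1+c_0d^{-1/2}),\qquad Q^-=\gamma d^5(1-c_0d^{-1/2})_+,
\]
where $c_0$ is a sufficiently large absolute constant.

\begin{lem}\label{l-rho}
For all $s\ge0$ we have $\rho(s)\le d-Q^-/(s+2d^2)^2$.
\end{lem}
{\bf Proof.} Let $f\in\F(d,\infty)$, and write $\sigma=\sigma(f)$ and
$r(f)=d(1-\eps)$. The function $X=d+f$ is nonnegative. The means of $X$,
$X^2$ and $X(1-\cos\theta)$ on $[0,\pi]$ are $d$, $d^2+2\sigma$ and
$\eps d$. So $\eps>0$, and $X\cdot(5\eps-1+\cos\theta)$ has mean $4\eps d$.
If $\eps<2/5$, the Cauchy--Schwarz inequality and the substitution
$t=2\sin(\theta/2)$ give
\[
\frac{16\eps^2d^2}{d^2+2\sigma}
\le\frac1\pi\int_0^{\sqrt{10\eps}}\frac{(5\eps-t^2/2)^2}{\sqrt{1-t^2/4}}\,dt
\le\frac{40\eps^2}{3\pi}\sqrt{\frac{10\eps}{1-5\eps/2}}.
\]
This rearranges to $1/\eps\le\frac52+(\sigma/d^2+\frac12)^2/\gamma$, which
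also holds when $\eps\ge2/5$. The right side is at most
$(\sigma/d^2+2)^2/\gamma$. Therefore
$r(f)\le d-\gamma d^5/(\sigma+2d^2)^2$.

Apply Lemma \ref{l-profile} with $m=\lceil y/d\rceil$, where $y=s+2d^2$.
Using $\rho(s)\le d$ and $y/d\le m\le2y/d$, we get
\[
d-\rho(s)\ge\frac{\gamma d^5}{(y+m)^2}-\frac{\pi^2d}{2m^2}
\ge\frac{\gamma d^5(1-4/d)-\pi^2d^3/2}{y^2}.
\]
Since also $d-\rho(s)\ge0$, the lemma follows. \qed

The next lemma is elementary, and is proved in Appendix \ref{app:Psi}.

\begin{lem}\label{l-K}
a) The function $K(b)$ decreases and $bK(b)$ increases. We have
$K(b)=O(\log(2+1/b))$ and $bK(b)=O(\log(2+b))$.

b) The minimum in \eqref{e-Psi} is attained at a unique $b=b(\tau)$. It
satisfies $4\tau b^2\le cK(b)$ and $-\frac12\le d\log b/d\log\tau<0$.

c) The function $\Theta(\tau)=\frac14(\Psi(\tau)-3\tau\Psi'(\tau))$ is
positive, and it satisfies $|d\log\Theta/d\log\tau|\le\frac32$.

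d) The estimates for $\Psi$ in Proposition \ref{p-main} hold, and as
$\tau\to0$ we have
$\Theta(\tau)\sim\frac35\big(\pi^2\tau/(2\log\frac1\tau)\big)^{1/3}$.
\end{lem}

We record two consequences. First, suppose that $u=O(n/k)$ and
$v=O(k^{5/2})$. Taking $b=n^{-1/2}$ shows that
\begin{equation}\label{e-Fsize}
F(u,v)=O(k^{5/2}\log n).
\end{equation}
Since $F$ is monotone in each variable and homogeneous of degree one,
multiplying $u$ and $v$ by factors $1+O(k^{-1/2})$ changes $F$ by
$O(k^2\log n)$. So in Proposition \ref{p-weight} we may use either of
$F(u,v^+)$ and $F(u,v^-)$, where
\[
u=\frac{an}{d+a},\qquad v^\pm=\frac1c\sqrt{2Q^\pm/a}.
\]

Second, for $Q,H>0$ define $p(y)\ge0$ on $(0,H]$ by
\begin{equation}\label{e-p}
a\cosh p(y)=a+Q/y^2-Q/H^2,
\end{equation}
and define $b>0$ by $Q/H^2=2ab^2$. If $t=\sinh(p/2)$, then
$y=\sqrt{Q/2a}\,(b^2+t^2)^{-1/2}$. Hence
\begin{equation}\label{e-action}
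\A_Q(H):=\int_0^Hp\,dy=\int_0^\infty y\,dp=\sqrt{2Q/a}\;K(b)=2HbK(b).
\end{equation}
By Lemma \ref{l-K}a), $\A_Q(H)$ increases with $H$ and $\A_Q(H)/H$
decreases. In particular $\A_Q$ is subadditive.

{\bf Proof of the upper bound in Proposition \ref{p-weight}.} We use
exponential weights, in the manner of Combes and Thomas \cite{CT}. If
$Q^-=0$, the bound follows from $\|B\|\le d+a$. So assume that $Q^->0$.

Consider the closed walks of length $2n$ from $o$ whose largest diagram has
size $h$. Let $p$ and $b$ be as above, with $Q=Q^-$ and $H=h+2d^2$. Put
\[
p_s=p(s+2d^2),\qquad\beta_0=d+a-Q^-/H^2,\qquad\beta=(1+1/n)\beta_0.
\]
Let $\Omega$ be the diagonal operator with entry $\exp(p_0+\dots+p_{s-1})$
at $(\lambda,0)$ and entry $\exp(p_0+\dots+p_s)$ at $(\lambda,1)$, where
$s=|\lambda|$. The symmetric part of $\Omega B_h\Omega^{-1}$ is obtained
from $B_h$ by changing the weight $a$ at size $s$ to $a\cosh p_s$.

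Group the vertices by size and second coordinate. A group of size $s$ is
coupled to at most two other groups. One coupling has norm $a\cosh p_s$. By
Lemma \ref{l-rho}, the other has norm at most $d-Q^-/(s+2d^2)^2$. These two
numbers add up to $\beta_0$. Hence $\|B_h\|\le\beta_0$, and
$\langle\psi,\Omega B_h\Omega^{-1}\psi\rangle\le\beta_0\|\psi\|^2$ for all
$\psi$.

Let $g=\sum_{m\ge0}(B_h/\beta)^m\mathbf1_o$. Pairing the identity
$(\beta-\Omega B_h\Omega^{-1})\Omega g=\beta\mathbf1_o$ with $\Omega g$
gives $\|\Omega g\|\le\beta/(\beta-\beta_0)=n+1$. Each of our walks visits a
vertex $(\lambda,0)$ with $|\lambda|=h$. Their total weight is therefore at
most
\[
\beta^{2n}\sum_{|\lambda|=h}g(\lambda,0)^2
\le e^2(n+1)^2\beta_0^{2n}\exp\Big(-2\sum_{s<h}p_s\Big).
\]
Here $\beta_0^{2n}\le(d+a)^{2n}e^{-4ub^2}$. Since $p$ decreases and
$p(y)\le\log(2+4Q^-/y^2)$,
\[
\sum_{s<h}p_s\ge\int_{2d^2}^Hp\,dy=cv^-K(b)-O(d^2\log2d).
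\]
Summing over $0\le h\le n$ yields
$\log C_k(n;a)\le2n\log(d+a)-F(u,v^-)+O(k^2\log n)$. \qed

\section{Determine the Lower Bound by a Dilation Argument}\label{sec:lower}

We must show that the walk can reach large diagrams, and stay among them, at
no more than the cost just found. To do so we follow the mean of the
logarithm of a Green function while a random diagram is slowly dilated.
Testing a positive supersolution through its logarithm is an idea of Moser
\cite{Moser}, and it also underlies the variational formula of Donsker and
Varadhan \cite{DV}. The random diagram comes from the next lemma, which is
the usual Thomas--Fermi construction of free fermions in boxes.

\begin{lem}\label{l-trial}
There are numbers $0<z_i\le5/(2d)$ with $z_1+\dots+z_d=1$, and a Lipschitz
function $\Phi\ge0$ on $\mathbb R^d$, such that
\[
\int\Phi^2=1,\qquad 1+\frac12\int|\nabla\Phi|^2\le Q^+,
\]
and such that $\Phi(Z)=0$ unless $Z_1>\dots>Z_d>0$ and $Z_i<z_i$ for all
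$i$.
\end{lem}
{\bf Proof.} Let $M=\lceil\sqrt d\,\rceil$ and $i_j=\lfloor jd/M\rfloor$.
Then $m_j=i_j-i_{j-1}$ is positive and equals $\sqrt d+O(1)$. Put
$t_j=1-(i_j/d)^{2/3}$, so that
\[
L_j:=t_{j-1}-t_j\ge\tfrac23(i_j/d)^{-1/3}m_j/d.
\]
On the simplex $t_{j-1}>Z_{i_{j-1}+1}>\dots>Z_{i_j}>t_j$, take the
determinant with entries $\sin(\pi l(Z_i-t_j)/L_j)$, where
$i_{j-1}<i\le i_j$ and $1\le l\le m_j$. It vanishes on the boundary, and it
is an eigenfunction of $-\Delta$ with eigenvalue
$\pi^2L_j^{-2}\sum_{l\le m_j}l^2$. Let $\Phi_0$ be the normalized product of
the absolute values of these determinants, extended by zero. Then
\[
\int|\nabla\Phi_0|^2
\le(1+O(d^{-1/2}))\frac{3\pi^2d^2}4\sum_jm_j\Big(\frac{i_j}d\Big)^{2/3}
=(1+O(d^{-1/2}))\frac{9\pi^2d^3}{20}.
\]
The $j$th group of variables is bounded by $t_{j-1}\le1$. The sum
$T=\sum_jm_jt_{j-1}$ of these bounds satisfies
$2d/5\le T\le2d/5+O(\sqrt d)$. Take $\Phi(Z)=T^{d/2}\Phi_0(TZ)$, and let
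$z_i=t_{j-1}/T$ in the $j$th group. The Dirichlet integral is multiplied by
$T^2$, and $\frac{9\pi^2}{20}\cdot\frac4{25}=2\gamma$. \qed

{\bf Proof of the lower bound in Proposition \ref{p-weight}.} Let
$c_1\ge1$ be a large absolute constant. We work with an integer
$h\ge c_1d^2$, to be chosen in Step 6.

Step 1: Construct a supersolution. Put
\[
\zeta=\frac{Q^-}{(h+2d^2)^2},\qquad\beta=d+a-\zeta+\frac1{h^2},\qquad
\eta=\frac{Q^+/h^2-\zeta}\beta.
\]
We have $d/2\le\beta\le d+3$, so $0<\eta\le1/4$ when $c_1$ is large. By
Lemma \ref{l-rho}, $\|B_h\|\le\beta-h^{-2}$. Thus
$g=\sum_{m\ge0}(B_h/\beta)^m\mathbf1_o$ is a positive function on $\Gamma_h$
with $B_hg\le\beta g$. We regard diagrams as points of $\mathbb Z^d$, with
unit vectors $e_i$, and write
\[
G_0(\lambda)=\log\frac{g(\lambda,1)}{g(\lambda,0)},\qquad
G_i(\lambda)=\log\frac{g(\lambda+e_i,0)}{g(\lambda,1)}\quad(1\le i\le d).
\]
For $0<y\le h$ define $p=p(y)>0$ by $a\cosh p=a+Q^+/y^2-\zeta$.

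Step 2: Discretize $\Phi$. Let $Z$ be a random point with density $\Phi^2$,
and fix $y\in[d^2,h]$. Then $yZ$ has density $\Phi_y^2$, where
$\Phi_y(X)=y^{-d/2}\Phi(X/y)$. The coordinatewise integer part
$\lfloor yZ\rfloor$ is a diagram of size at most $y$. Let $\varphi(\lambda)$
be the $L^2$ norm of $\Phi_y$ on the cube $\lambda+[0,1]^d$, so that
$\varphi^2$ is the law of this diagram. The numbers
$\eps_i=\|\partial_i\Phi_y\|_2$ satisfy
\begin{equation}\label{e-eps}
\frac12\sum_i\eps_i^2\le\frac{Q^+-1}{y^2}.
\end{equation}
The triangle inequality on each cube gives
\[
\sum_{\lambda\in\mathbb Z^d}(\varphi(\lambda+e_i)-\varphi(\lambda))^2
\le\|\Phi_y(\cdot+e_i)-\Phi_y\|_2^2\le\eps_i^2.
\]
In particular
$\sum_\lambda\varphi(\lambda)\varphi(\lambda+e_i)\ge1-\eps_i^2/2$.

Let $q_i(\lambda)$ be the integral of $\Phi_y^2$ over the common face of the
cubes of $\lambda$ and $\lambda+e_i$. By continuity it vanishes unless
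$\varphi$ is positive at both points. The difference
$|q_i(\lambda)-\varphi(\lambda)^2|$ is at most the integral of
$2|\Phi_y\partial_i\Phi_y|$ over the cube of $\lambda$. By Cauchy--Schwarz,
\begin{equation}\label{e-face}
\sum_{\varphi(\lambda)>0}
\frac{(q_i(\lambda)-\varphi(\lambda)^2)^2}{\varphi(\lambda)^2}\le4\eps_i^2.
\end{equation}
The same holds with $\varphi(\lambda+e_i)$ in place of $\varphi(\lambda)$.

Step 3: Bound the increments of $\log g$. Abbreviate
$\alpha=\varphi(\lambda)$ and $\alpha'=\varphi(\lambda+e_i)$, and define
$R_i\ge0$ by
\[
R_i^2=\sum_{\lambda:\,\alpha\alpha'>0}
\big(\alpha e^{G_i/2}-\alpha'e^{-G_i/2}\big)^2.
\]
Sum $\varphi^2B_hg/g$ over all vertices of $\Gamma_h$, and discard the edges
with $\alpha\alpha'=0$. Each remaining edge of weight $1$ contributes
\[
\alpha^2e^{G_i}+\alpha'^2e^{-G_i}
=2\alpha\alpha'+\big(\alpha e^{G_i/2}-\alpha'e^{-G_i/2}\big)^2.
\]
Therefore
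\begin{equation}\label{e-test}
\frac12\sum_{\Gamma_h}\varphi^2\frac{B_hg}g
\ge a\sum_\lambda\varphi^2\cosh G_0+d-\frac12\sum_i\eps_i^2
+\frac12\sum_iR_i^2.
\end{equation}
This holds for any positive function $g$. For our $g$ the left side is at
most $\beta$, so \eqref{e-eps} gives
\begin{equation}\label{e-budget}
\sum_\lambda\varphi^2\cosh G_0\le\cosh p,\qquad
\sum_iR_i^2\le\frac{2Q^+}{y^2}.
\end{equation}

Put $\xi=|G_0|-p$. The addition formula for $\cosh$ shows that
\[
e^\xi-1\le(\cosh G_0-\cosh p)/\sinh p.
\]
Also $w\xi\le e^\xi+w\log w-w\le e^\xi-1+(w-1)^2$ for all $w\ge0$. Take
$w=q_i/\varphi^2$ and sum against $\varphi^2$. By \eqref{e-face} and
\eqref{e-budget},
\begin{equation}\label{e-G0}
\sum_\lambda q_i|G_0|\le p\sum_\lambda q_i+4\eps_i^2.
\end{equation}

Treating the two signs of $G_i$ separately, we find that
\[
\min(\alpha,\alpha')\,|G_i|
\le|\alpha e^{G_i/2}-\alpha'e^{-G_i/2}|+|\alpha-\alpha'|.
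\]
So the left side has $\ell^2$ norm at most $R_i+\eps_i$. By \eqref{e-face},
both $q_i/\alpha$ and $q_i/\alpha'$ have $\ell^2$ norm at most $1+2\eps_i$.
Hence
\begin{equation}\label{e-Gi}
\sum_\lambda q_i|G_i|\le2(1+2\eps_i)(R_i+\eps_i).
\end{equation}

Step 4: Dilate the diagram. Let $L(y)$ be the expectation of
$\log g(\lfloor yZ\rfloor,0)$. Since $g(\lambda,0)\ge(a/\beta^2)^{|\lambda|}$,
we have $L(d^2)\ge-O(d^2\log2d)$.

As $y$ grows, the point $X=yZ$ moves with velocity $X/y$. So probability
flows from $\lambda$ to $\lambda+e_i$ at a rate equal to the integral of
$(X_i/y)\Phi_y^2$ over the common face. This rate lies between $0$ and
$z_iq_i(\lambda)$, and the move changes $\log g(\cdot,0)$ by $G_0+G_i$. Thus
$L$ is absolutely continuous, and almost everywhere
\[
-L'(y)\le\sum_iz_i\sum_\lambda q_i(|G_0|+|G_i|)
\le p(y)\sum_iz_i\sum_\lambda q_i+O(d^2/y).
\]
The last inequality follows from \eqref{e-G0} and \eqref{e-Gi}, because
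$z_i=O(1/d)$, $\sum_i(\eps_i^2+R_i^2)=O(d^5/y^2)$ and $y\ge d^2$.

If $\nu_i$ is the density of $Z_i$, then
$\sum_\lambda q_i=\sum_{m\ge1}\nu_i(m/y)/y$. Extend $p$ by zero beyond $h$.
As $p$ is nonincreasing, the substitutions $y=m/z$ give
\[
\int_{d^2}^hp(y)\sum_\lambda q_i\,dy
\le\int\nu_i(z)\sum_{m\ge1}\frac{p(m/z)}z\,dz\le\int_0^hp\,dy.
\]
Since $\sum_iz_i=1$, we conclude that
\begin{equation}\label{e-L}
L(h)\ge-\int_0^hp\,dy-O(d^2\log2h).
\end{equation}

Step 5: Return to walks of length $2n$. Take $y=h$, and let
$g_t=e^{tB_h}g$. Consider $\frac12\sum_{\Gamma_h}\varphi^2\log g_t$, which is
at most $\log\|g_t\|$. At $t=0$ it obeys the bound \eqref{e-L}, because
$g(\lambda,1)\ge(a/\beta)g(\lambda,0)$. By \eqref{e-test} applied to $g_t$,
its derivative is at least
\[
d+a-(Q^+-1)/h^2=\beta(1-\eta).
\]
Let $\mu$ be the spectral measure of $B_h/\beta$ at $\mathbf1_o$. It is a
probability measure on $[-1,1]$, and
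$\|g_t\|^2\le(\beta h^2)^2\int e^{2t\beta z}\,d\mu(z)$. With $T=2t\beta$ we
obtain, for all $T\ge0$,
\[
\int e^{-T(1-z)}\,d\mu(z)\ge e^{-W-\eta T},\qquad
0\le W=2\int_0^hp\,dy+O(d^2\log2h).
\]

Choose $T=4(n+W+1)$. For $z<\frac12$ the integrand is at most
$e^{-T/2}\le\frac12e^{-W-\eta T}$, since $\eta\le\frac14$. For
$\frac12\le z\le1$ it is at most $e^{-4n(1-z)}\le z^{2n}$. Therefore
\begin{equation}\label{e-lower}
C_k(n;a)\ge\beta^{2n}\int z^{2n}\,d\mu
\ge\frac12\Big(d+a-\frac{Q^+}{h^2}\Big)^{2n}e^{-W-4\eta(n+W+1)}.
\end{equation}

Step 6: Choose $h$. Suppose first that $Q^-<Q^+/2$, so that $d$ is bounded.
Take $h=\lceil c_1d^2\rceil+n$. Then $W=O(\log n)$ and $\eta=O(n^{-2})$, and
\eqref{e-lower} gives $\log C_k(n;a)\ge2n\log(d+a)-O(\log n)$, as required.

Now suppose that $Q^-\ge Q^+/2$, and write $\A=\A_{Q^+}$. Let $b$ attain the
minimum in $F(u,v^+)$, and define $h_*>0$ by $Q^+/h_*^2=2ab^2$. By
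\eqref{e-action} and Lemma \ref{l-K}b),
\[
F(u,v^+)=4ub^2+2\A(h_*),\qquad 4ub^2\le\A(h_*).
\]
Take $h=\lceil h_*+c_1d^2\rceil$. Lemma \ref{l-K}b) gives
$1/b=O(\sqrt n)$, so $\log2h=O(\log n)$. We estimate the three factors in
\eqref{e-lower}.

For large $c_1$ we have $h^2\ge h_*^2+Q^+/(d+a)$. Since
$\log(1-x)\ge-x/(1-x)$ for $0\le x<1$, it follows that
\[
2n\log(d+a-Q^+/h^2)\ge2n\log(d+a)-4ub^2.
\]

Next, $\zeta=Q^+/H^2$, where $H=(h+2d^2)\sqrt{Q^+/Q^-}\ge h$. By the
properties of $\A$ listed after \eqref{e-action},
\[
\int_0^hp\,dy\le\A(H)
\le(1+O(d^{-1/2}))\big(\A(h_*)+\A((c_1+3)d^2)\big).
\]
Lemma \ref{l-K}a) gives $\A(y)=O(y\log2d)$ for $y\ge d^2$, and
\eqref{e-Fsize} gives $\A(h_*)=O(k^{5/2}\log n)$. Hence
\[
W\le2\A(h_*)+O(k^2\log n).
\]

Finally, $\eta=O\big(Q^+d^{-1}h^{-2}(d^{-1/2}+d^2/h)\big)$, and
$nQ^+d^{-1}h^{-2}=O(ub^2)=O(\A(h_*))$. We know that $\A(h_*)$ is both
$O(k^{5/2}\log n)$ and $O(h\log2d)$. So $\eta n=O(k^2\log n)$. Also
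$W=O(h\log n)$ and $\eta=O(d^4/h^2)$, so $\eta(W+1)=O(k^2\log n)$.

Substituting in \eqref{e-lower} gives
$\log C_k(n;a)\ge2n\log(d+a)-F(u,v^+)-O(k^2\log n)$. \qed

Setting $a=1$ proves \eqref{e-main}. Letting $a$ vary determines the number
of blocks.

\begin{cor}\label{c-blocks}
Let $n\to\infty$ with $2\le k=o(\sqrt n/\log^2n)$, and put
$\tau=n/k^{7/2}$. For a uniformly random $k$-noncrossing partition $P$ of
$[n]$,
\[
\frac{\bl(P)}{n/k+k^{5/2}\Theta(\tau)}\longrightarrow1
\quad\text{in probability}.
\]
\end{cor}
{\bf Proof.} Call the denominator $m$. If $\tau\ge1$, then $m\ge n/k$ and
$k\le n^{2/7}$. If $\tau<1$, then by Lemma \ref{l-K} the number $m$ is at
least a constant times $(nk^4/\log n)^{1/3}$. In both cases
$k^2\log n=o(m)$.

With $a=e^\theta$, the derivative in $\theta$ of the main term in
Proposition \ref{p-weight} is
\[
\frac{2ne^\theta}{d+e^\theta}
+2k^{5/2}e^{-\theta/2}\Theta(e^{3\theta/2}\tau)=2m(1+O(|\theta|)),
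\]
by Lemma \ref{l-K}c). So the expectation of $e^{2\theta\bl(P)}$ is
$\exp(2\theta m+O(\theta^2m)+o(m))$. Apply Markov's inequality with a small
fixed $\theta$ of each sign. \qed

The denominator equals $n^{5/7}\tau^{-5/7}(\tau+\Theta(\tau))$, and the
factor after $n^{5/7}$ tends to infinity both as $\tau\to0$ and as
$\tau\to\infty$. Thus the number of blocks, which is about $n/2$ for $k=2$,
falls to order $n^{5/7}$ when $k$ has order $n^{2/7}$, and then rises again.
Table \ref{tab1} collects the estimates obtained so far.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{c|c|c}
range of $k$ & $\log(k^{2n}/C_k(n))$ & number of blocks\\
\hline
$1\ll k\ll n^{2/7}$ & $ck^{5/2}\log\tau$ & $n/k$\\
$k\asymp n^{2/7}$ & $k^{5/2}\Psi(\tau)$ & $k^{5/2}(\tau+\Theta(\tau))$\\
$n^{2/7}\ll k\ll\sqrt{n/\log n}$ &
$\frac35\big(4\pi^2nk^4\log^2\frac1\tau\big)^{1/3}$ &
$\frac35\big(\pi^2nk^4/(2\log\frac1\tau)\big)^{1/3}$
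\end{tabular}
\caption{\label{tab1}Asymptotic equivalents for $k$-noncrossing partitions,
where $\tau=n/k^{7/2}$. The last entry is proved for
$k=o(\sqrt n/\log^2n)$.}
\end{center}
\end{table}

\section{Large Deviations for the Crossing and Nesting Numbers}
\label{sec:ldp}

In this section $a=1$, $d=\lfloor x\sqrt N\rfloor$ and
$d'=\lfloor y\sqrt N\rfloor$, and implied constants may depend on the fixed
data. The Bell number is $N^ne^{-n+o(n)}$; see \cite[Chapter 6]{dB}. By
Theorem \ref{t-chen}, the limit in Proposition \ref{p-ldp} is equivalent to
\begin{equation}\label{e-ldp}
B^{2n}(o,o)=N^n\exp\big(-n(1+I(x,y))+o(n)\big).
\end{equation}
The remaining assertions concern only the function $I$, and are checked in
Appendix \ref{app:rate}.

{\bf Proof of Proposition \ref{p-ldp}.} We establish \eqref{e-ldp} in three
steps.

Step 1: Prove the upper bound. Let $R(t)$ be the supremum of $r(f)$ over
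$f\in\F(x,y)$ with $\sigma(f)\le t$. It is nondecreasing and at most
$\sqrt t$. Scaling $f$ down shows that $R(t)/\sqrt t$ is nonincreasing. So
$R$ is continuous on $[0,\infty)$. Fix $\eps>0$ and $M>2$. Lemma
\ref{l-profile}, with a large fixed $m$, shows that for large $n$
\[
\rho(s)\le\sqrt N\,(R(s/N)+\eps)\qquad(0\le s\le MN).
\]

Consider the partitions with $j=tN$ blocks. The idle steps of their tableaux
can be placed in at most $\binom nj^2$ ways. Every diagram has size at most
$j$, because its size after an even step is the number of idle odd steps so
far minus the number of idle even steps so far. For $t\le M$ we have
$\binom nj=e^{o(n)}$, so these partitions contribute at most
\[
\binom nj^2\big(\sqrt N(R(t)+\eps)\big)^{2(n-j)}
=N^n\big((R(t)+\eps)^2e^{-t}\big)^ne^{o(n)},
\]
uniformly in $t$. For $t>M$ and large $n$ they contribute at most
$j^n/j!\le N^n(te^{-t/2})^n$. By the definition of $I$ we have
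$R(t)^2e^{-t}\le e^{-1-I(x,y)}$. Sum over $j$, and then let $\eps\to0$ and
$M\to\infty$.

Step 2: Construct a family of diagrams. Let $f\in\F(x,y)$ have $r(f)>0$. Its
nonincreasing rearrangement has the same $\sigma$ and no smaller $r$. We may
then average it over short intervals and multiply it by a constant slightly
below $1$. So it suffices to treat a step function with values
$y>f_1>\dots>f_M>-x$, where $f_j$ is taken on $(\theta_{j-1},\theta_j)$. Write
$r=r(f)$ and $\sigma=\sigma(f)$. By inserting further values, taken on empty
intervals, we arrange that $\delta_j=f_j-f_{j+1}\le\eps$ for a small
$\eps>0$. Implied constants below do not depend on $\eps$.

Lay out consecutive intervals of integers, starting at $0$, with lengths
$L_{M-1},\dots,L_1$, where $L_j=\lfloor\delta_j\sqrt N\rfloor$. In the
interval of length $L_j$, place $m_j=\lfloor\theta_jL_j/\pi\rfloor$ beads on
distinct sites in all possible ways. With $m=\sum_jm_j$, each placement
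determines the diagram $\lambda$ whose beads are at $\lambda_i+m-i$. Let
$\mathcal S$ be the set of these diagrams.

Summation by parts gives
\[
\sum_j\frac{\delta_j\theta_j}\pi=-f_M,\qquad
\sum_j\frac{\delta_j\sin\theta_j}\pi=r,
\]
\[
\sum_j\frac{\delta_j\theta_j}\pi\Big(\frac{f_j+f_{j+1}}2-f_M\Big)
=\frac1{2\pi}\int_0^\pi(f-f_M)^2=\sigma+\frac{f_M^2}2.
\]
By the first identity there are $(-f_M+o(1))\sqrt N$ beads and
$(f_1+o(1))\sqrt N$ empty sites. So $\mathcal S\subseteq Y(d,d')$ for large
$n$, and all hook lengths are $O(\sqrt N)$. The size of a diagram is the sum
of its bead positions minus $\binom m2$. By the third identity, every size
is $(\sigma+O(\eps))N$ for large $n$.

The operator $U+D$, restricted to $\mathcal S$, moves one bead by one site
within its interval. On each interval it is the derivation of an exterior
power induced by the adjacency matrix of a path. Its largest eigenvalue is
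therefore
\[
\sum_j\sum_{l=1}^{m_j}2\cos\frac{\pi l}{L_j+1}=(2r+o(1))\sqrt N.
\]

Step 3: Count walks. Place the corresponding eigenvector on both copies of
$\mathcal S$ in $\Gamma$. This shows that $B$, restricted to
$\mathcal S\times\{0,1\}$, has an eigenvalue at least $(r+o(1))\sqrt N$. Let
$s$ be the largest size in $\mathcal S$, and put $n'=n-2s-1$. Since
$|\mathcal S|=2^{O(\sqrt N)}$, taking a trace gives a vertex with at least
$(r^2N)^{n'}e^{o(n)}$ closed walks of length $2n'$. Let $\lambda$ be its
diagram.

Each standard tableau of shape $\lambda$ gives a walk from $o$ to this
vertex, and these walks have a common length of at most $2s+1$. For small
$\eps$, the hook length formula shows that there are at least
$N^{|\lambda|/2}e^{-O(N)}$ of them. Go out along one, make a closed walk,
return along another, and fill the remaining time with idle steps. We get
\[
B^{2n}(o,o)\ge N^{n+|\lambda|-2s}r^{2n}e^{o(n)}
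\ge N^n\exp\big(n(2\log r-\sigma-O(\eps))\big)
\]
for large $n$. Let $\eps\to0$ and optimize over $f$. \qed

\section{Analogous Results for Bi-symmetric and Enhanced Partitions}
\label{sec:sym}

We first complete the proof of Proposition \ref{p-main}.

{\bf Proof of \eqref{e-mainsym}.} Let $w(\lambda)$ count the walks of $n$
steps in $\Gamma$ from $o$ to the diagram $\lambda$. By Theorem
\ref{t-chen}, $\widetilde C_k(n)=\sum w(\lambda)$ and
$C_k(n)=\sum w(\lambda)^2$. At most $(n+1)^d$ diagrams occur. Hence
\[
C_k(n)\le\widetilde C_k(n)^2\le(n+1)^dC_k(n),
\]
and \eqref{e-mainsym} follows from \eqref{e-main}. \qed

For \emph{enhanced} $k$-crossings one counts each singleton $\{i\}$ as an
arc $(i,i)$ and allows $i_k=j_1$. Let $E_k(n)$ count the partitions of $[n]$
without such a crossing, and $\widetilde E_k(n)$ the bi-symmetric ones. By
\cite{chen} they correspond to \emph{hesitating} tableaux with at most $d$
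rows. Each of the $n$ moves of such a tableau adds a square, deletes one, or
adds one and then deletes one. The bi-symmetric partitions correspond to the
tableaux fixed by reversal \cite[Section 4]{XZ}.

\begin{prop}\label{p-enh}
For $n\ge k\ge2$, both $\log E_k(n)$ and $2\log\widetilde E_k(n)$ equal
\[
n\log(k^2-1)-k^{5/2}\,\Psi\big(n/k^{7/2}\big)+O(k^2\log n).
\]
\end{prop}
{\bf Proof.} Let $\mu$ be the spectral measure of $k^{-2}(1+D)(1+U)$ at
$\emptyset$. It is supported on $[0,1]$. Since $D\emptyset=0$ and
$U+D+DU=(1+D)(1+U)-1$,
\[
C_k(n+1)=k^{2n}\int z^n\,d\mu,\qquad E_k(n)=\int(k^2z-1)^n\,d\mu.
\]
This is a form of the known identity $C_k(n+1)=\sum_i\binom niE_k(i)$; see
\cite{LK}. Write $\int z^n\,d\mu=e^{-W}$. As
$C_k(n)\le C_k(n+1)\le k^2C_k(n)$, we have
$W=k^{5/2}\Psi(n/k^{7/2})+O(k^2\log n)$.

The range $z<k^{-2}$ contributes at most $1$ in absolute value to $E_k(n)$.
So the upper bound follows from $k^2z-1\le(k^2-1)z$. For
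$\frac12\le z\le1$ we have $k^2z-1\ge(k^2-1)z^q$, with
$1\le q=1+O(k^{-2})$. By Jensen's inequality,
\[
E_k(n)+1\ge(k^2-1)^n\big(e^{-qW}-2^{-n}\big).
\]
In view of \eqref{e-Fsize}, this proves the lower bound if
$e^{-qW}\ge2^{1-n}$.

Otherwise $n=O(W)$. Taking $b=\eps\sqrt k$ in \eqref{e-Psi}, with a small
absolute $\eps$, gives $W\le4\eps^2n+O(k^2\log n)$. So $n=O(k^2\log n)$. Now
$E_k(n)$ is nondecreasing in $n$, so the binomial identity gives
$E_k(n)\ge2^{-n}C_k(n+1)$. This suffices.

For even $n$, the estimate for $\widetilde E_k(n)$ follows as in the proof
of \eqref{e-mainsym}. For odd $n$, both $\widetilde E_k(n)$ and
$\widetilde E_k(n+1)$ lie between $\widetilde E_k(n-1)$ and
$k^2\widetilde E_k(n-1)$, since only one more move is chosen. Replacing $n$
by $n+1$ changes the main term by $O(k^2\log n)$. \qed

\section{Discussion}

The exponents have a simple explanation. Among diagrams of size $s\gg k^2$,
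the boundary removes a fraction of about $\gamma k^4/s^2$ of the walks at
each step. This pushes the walk towards large diagrams. But the size changes
only through idle steps, which make up a fraction of about $1/k$ of all
steps. The walk can easily reach sizes of order $n/k$, and the boundary loss
there has order $k^6/n$. These two quantities agree when $k$ has order
$n^{2/7}$. For larger $k$ the walk takes more idle steps than it otherwise
would, which is why the number of blocks rises again. For matchings the size
changes at every step, and this effect is absent.

Our results are asymptotic, and they leave several questions. The error in
\eqref{e-fixed} does not identify the exponent for any particular $k\ge4$,
so they say nothing about the conjecture of \cite{BX} on P-recursiveness. It
would be interesting to find the next term of that exponent. We also expect
the last entry of Table \ref{tab1} to hold for all $k\gg n^{2/7}$ with
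$k=o(\sqrt{n/\log n})$, but the error term in Proposition \ref{p-weight} is
too large to show this by the argument above.

\appendix

\section{Appendix: Properties of the Function $\Psi$}\label{app:Psi}

{\bf Proof of Lemma \ref{l-K}.} a) Clearly $K$ decreases, and the
substitution $t=bs$ gives $bK(b)=K(1/b)$. Comparison with
$\int_0^1(b^2+t^2)^{-1/2}dt$ gives $K(b)=\log(1/b)+O(1)$ for $b\le1$. The
assertions follow.

b) Differentiating in \eqref{e-Psi}, we find that the minimizer satisfies
\begin{equation}\label{e-foc}
\frac{4\tau}c=\int_0^\infty\frac{dt}{(b^2+t^2)^{3/2}\sqrt{1+t^2}}
=\frac1{b^2}\int_0^\infty\frac{ds}{(1+s^2)^{3/2}\sqrt{1+b^2s^2}}.
\end{equation}
This expression decreases from $\infty$ to $0$ as $b$ increases, so $b$ is
unique and depends smoothly on $\tau$. The first form gives
$4\tau b^2\le cK(b)$. The second gives $d\log\tau/d\log b\le-2$.

c) We have $\Psi'(\tau)=4b^2$. By \eqref{e-foc},
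\[
\Theta=\frac c2K(b)-2\tau b^2
=\frac c2\int_0^\infty\frac{t^2\,dt}{(b^2+t^2)^{3/2}\sqrt{1+t^2}}.
\]
Hence $\Theta>0$ and $|d\log\Theta/d\log b|\le3$. Now use b).

d) As $\tau\to\infty$, \eqref{e-foc} gives $4\tau b^2\to c$. So
$\Psi=2c\log(1/b)+O(1)=c\log\tau+O(1)$. As $\tau\to0$ we have $b\to\infty$,
and
\[
\tau\sim\frac{c\log b}{4b^3},\qquad\Psi\sim\frac{3c\log b}b,\qquad
\Theta\sim\frac c{2b}.
\]
Thus $3\log b\sim\log\frac1\tau$, which gives
$\Psi^3\sim12c^2\tau\log^2\frac1\tau$ and
$\Theta^3\sim3c^2\tau/(2\log\frac1\tau)$. Finally put $c^2=9\pi^2/125$. \qed

\section{Appendix: Evaluation of the Rate Function}\label{app:rate}

Bessel's inequality gives $\sigma(f)\ge r(f)^2$. So the convex functional
$J(f)=\sigma(f)-1-2\log r(f)$ is nonnegative, and it vanishes only at
$f=2\cos\theta$. Its infimum on $\F(x,y)$ is attained, by weak compactness.
Hence $I(x,y)=0$ exactly when $\min(x,y)\ge2$.

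For $0<\theta<\pi$, let $S$, $V$ and $x$ be as in \eqref{e-param}, and put
\[
\kappa=2\sqrt{\pi/V},\qquad f(t)=-x+\kappa(\cos t-\cos\theta)_+.
\]
Direct integration gives
\[
\int_0^\pi f=0,\qquad r(f)=\sqrt{V/\pi}=\frac2\kappa,\qquad
\sigma(f)=1-\frac{2S\cos\theta}V-\frac{x^2}2.
\]
The gradient of $J$ at $f$ is $(f(t)-\kappa\cos t)/\pi$. It is constant
where $f>-x$, and it is at least that constant where $f=-x$. By convexity,
$f$ minimizes $J$ on $\F(x,\infty)$. This proves \eqref{e-param}. Every
$x\in(0,2)$ occurs, since $x$ tends to $0$ and $2$ at the two ends of the
range of $\theta$.

Finally, let $\theta=\pi-\eps$, and write $S=\pi(\cos\eps+\alpha)$ and
$V=\pi(1-\nu)$. Then
\[
\pi\alpha=\frac{\eps^3}3-\frac{\eps^5}{30}+O(\eps^7),\qquad
\pi\nu=\frac{2\eps^3}3-\frac{2\eps^5}{15}+O(\eps^7).
\]
It follows that $2-x\sim\eps^2$, and that
\[
I(x,\infty)=-\log(1-\nu)-\frac{2\alpha(\cos\eps+\alpha)}{1-\nu}
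=\frac{4\eps^5}{15\pi}+O(\eps^6).
\]
This is the last assertion of Proposition \ref{p-ldp}.

\end{document}
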